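\documentclass[a4paper,12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\po}{\mathfrak{PO}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
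\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}

\title{Floer cohomologies of non-torus Gelfand-Cetlin fibers\\
without counting disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nohara and Ueda determined the Floer cohomologies of the non-torus
Lagrangian fibers of the Gelfand-Cetlin systems on $\Fl(3)$ and $\Gr(2,4)$
by classifying holomorphic disks.
We obtain both results by a single argument, which uses a holomorphic
involution and the displaceability of the non-monotone fibers
in place of the classification.
\end{abstract}

\section{Introduction}

Let $X$ be a flag manifold of complex dimension $N$, realized as a
conjugacy class of Hermitian matrices.
The eigenvalues of the upper-left blocks form a completely integrable system
$\Phi \colon X \to \bR^N$, the \emph{Gelfand-Cetlin system} of
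Guillemin and Sternberg \cite{GS}, whose image is a polytope $\Delta$.
The fiber $L(\bu) = \Phi^{-1}(\bu)$ is a Lagrangian torus when $\bu$ is an
interior point. It may remain Lagrangian, with a different topology,
when $\bu$ reaches the boundary.

Write $\Lambda_0$ for the Novikov ring of series $\sum_i c_i T^{\nu_i}$ with
$c_i \in \bC$ and $0 \le \nu_i \to \infty$, $\Lambda_+$ for its maximal
ideal, and $\Lambda$ for its field of fractions.
To a compact spin Lagrangian submanifold $L$,
Fukaya, Oh, Ohta, and Ono \cite{FOOO} attach filtered $A_\infty$-operations
$\fm_k$ on $H^*(L;\Lambda_0)$ with unit $\be_0$.
One calls an odd class $b$ a \emph{weak bounding cochain} if
\[
 \sum_{k \ge 0} \fm_k(b^{\otimes k}) = \po(b)\, \be_0
\]
for a scalar $\po(b)$, and calls $\po$ the \emph{potential function}.
If $\po(b_0) = \po(b_1)$, then
\begin{equation} \label{eq:delta}
 \delta_{b_0,b_1}(y) = \sum_{p,q \ge 0}
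 \fm_{p+q+1}(b_0^{\otimes p} \otimes y \otimes b_1^{\otimes q})
\end{equation}
is a differential, with cohomology $\HF((L,b_0),(L,b_1);\Lambda_0)$.
We set $\fm_1^b = \delta_{b,b}$, and omit $b$ from the notation when it is zero.

The potential function of the torus fibers was found by
Nishinou, Nohara, and Ueda \cite{NNU}.
Nohara and Ueda \cite{NU} then proved the following two theorems on boundary
fibers. Both hold for every choice of the conjugacy class.

\begin{theorem} \label{th:main1}
Let $X = \Fl(3)$.
\begin{enumerate}
\item Exactly one point $\bu_0 \in \partial\Delta$ has a Lagrangian fiber,
and it is a vertex.
\item This fiber is diffeomorphic to $\SU(2) \cong S^3$.
\item One has $\HF(L(\bu_0),L(\bu_0);\Lambda) = 0$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{th:main2}
Let $X = \Gr(2,4)$.
\begin{enumerate}
\item The points of $\partial\Delta$ with Lagrangian fibers form the
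relative interior of one edge.
\item Each such fiber $L$ is diffeomorphic to $\U(2) \cong S^1 \times S^3$.
\item Every $b \in H^1(L;\Lambda_0)$ is a weak bounding cochain.
\item Every such $b$ satisfies $\po(b) = 0$.
\item Write $b = x\be_1$, where $\be_1$ generates $H^1(L;\bZ)$.
Then $\HF((L,b),(L,b);\Lambda) \ne 0$ exactly when $L$ lies over the
midpoint of the edge and $x \equiv \pm\pi\ii/2$ modulo $2\pi\ii\,\bZ$.
\item In that case $\HF((L,b),(L,b);\Lambda) \cong H^*(S^1 \times S^3;\Lambda)$.
\item For the fiber over the midpoint and $b = (\pi\ii/2)\,\be_1$, one has
\[
 \HF((L,b),(L,-b);\Lambda) = 0.
\]
\end{enumerate}
\end{theorem}

The proof in \cite{NU} doubles disks by anti-holomorphic involutions and
classifies the resulting rational curves, separately for the two manifolds.
It finds signs from the orientation theorem for anti-symplectic involutions,
and for $\Gr(2,4)$ it evaluates integrals over moduli spaces with
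arbitrarily many marked points.
The purpose of this paper is to give a proof with none of these steps.

We identify $\Fl(3)$ with the class of $\diag(\lambda_1,0,-\lambda_2)$ and
$\Gr(2,4)$ with that of $\diag(\lambda,\lambda,-\lambda,-\lambda)$, where
$\lambda_1,\lambda_2,\lambda > 0$; any other class differs from these
by a scalar matrix.
The edge in Theorem \ref{th:main2} will be
$\{(t,t,t,t) \mid |t| \le \lambda\}$. Put
\begin{equation} \label{eq:a}
 a = (a_1,a_2) =
 \begin{cases}
  (\lambda_1,\lambda_2) & \text{for } \Fl(3), \\
  (\lambda+t,\lambda-t) & \text{for } \Gr(2,4).
 \end{cases}
\end{equation}
As the class and the Lagrangian boundary fiber vary,
$a$ runs through all of $\bR_{>0}^2$ in both cases.
We prove the following common refinement, in which $x = 0$ for $\Fl(3)$.

\begin{theorem} \label{th:main3}
Let $L$ be a Lagrangian boundary fiber in $\Fl(3)$ or $\Gr(2,4)$, with any
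spin structure. For a suitable sign of $\be_1$, there is an endomorphism
$D$ of $H^*(L;\bC)$ with $\Ker D = \Image D$ such that
\[
 \fm_1^b = W D, \qquad W = e^x T^{a_1} + e^{-x} T^{a_2}
\]
for all $b = x\be_1$. Hence, with $\rho = 1$ for $\Fl(3)$ and $\rho = 2$
for $\Gr(2,4)$,
\[
 \HF((L,b),(L,b);\Lambda_0) \cong
 \begin{cases}
  H^*(L;\Lambda_0) & \text{if } W = 0, \\
  (\Lambda_0/W\Lambda_0)^{\rho} & \text{if } W \ne 0.
 \end{cases}
\]
\end{theorem}

The argument runs as follows.
Up to biholomorphism the pair $(X,L)$ does not depend on $a$, so that
$\fm_1^b = e^x T^{a_1} D_1 + e^{-x} T^{a_2} D_2$ for two fixed operators
$D_1$ and $D_2$. A holomorphic involution gives $D_1 = D_2$.
This operator is acyclic because $L$ is displaceable when $a_1 \ne a_2$.
Thus displaceability also settles the case $a_1 = a_2$, in which
not even the sphere can be displaced \cite{CKO2}.
We do not recover the value $\pm\be_0$ that the count in \cite{NU} gives
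for $D$ on a generator of $H^3(L;\bZ)$; none of the groups above depends on it.

Constraining Floer differentials by symmetries is an idea of
Biran and Cornea \cite[Section 5.8]{BC}.
Smith \cite{Smi} extended it, for monotone Lagrangians, to take account of
the action on disk classes and spin structures, and our proof of $D_1 = D_2$
is an instance of his method.
Displacement by a permutation matrix is due to Pabiniak \cite{Pab} for
$\Fl(3)$ and appears in \cite{NU} for $\Gr(2,4)$.
The matrix descriptions of the fibers also come from \cite{NU}, where
$(\lambda_1,\lambda_2)$ is varied to transport a sign and a Maslov index.
Lemma \ref{lm:small} is a special case of the description of all fibers by
Cho, Kim, and Oh \cite{CKO1}.
These geometric facts are proved again in Section \ref{sc:fibers}.
The general properties of Floer theory that we quote are listed at the
start of Section \ref{sc:floer}.

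\section{Boundary fibers of the Gelfand-Cetlin system} \label{sc:fibers}

\subsection{The Lagrangian fibers}

For a Hermitian $n \times n$ matrix $h \in X$, let $h^{(k)}$ be its
upper-left $k \times k$ block and put $p_k(s) = \det(s - h^{(k)})$.
Let $u_1 \ge u_2$ be the eigenvalues of $h^{(2)}$, and let $u_3 = h^{(1)}$.
For $\Gr(2,4)$ the eigenvalues of $h^{(3)}$ have the form
$\lambda, u_4, -\lambda$.
Then $\Phi = (u_1,\dots,u_N)$, and $\Delta$ is cut out by the interlacing
inequalities
\begin{equation} \label{eq:polytope}
 u_1 \ge u_3 \ge u_2, \qquad
 \begin{cases}
  \lambda_1 \ge u_1 \ge 0 \ge u_2 \ge -\lambda_2 & \text{for } \Fl(3), \\
  \lambda \ge u_1 \ge u_4 \ge u_2 \ge -\lambda & \text{for } \Gr(2,4).
 \end{cases}
\end{equation}
The face $\{u_1 = u_2\}$ is the vertex $(0,0,0)$ in the first case and the
edge $\{(t,t,t,t) \mid |t| \le \lambda\}$ in the second.

\begin{lemma} \label{lm:small}
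If $\bu \in \partial\Delta$ and $u_1 > u_2$, then $L(\bu)$ is a manifold of
dimension less than $N$.
\end{lemma}

\begin{proof}
The point $\bu$ prescribes $p_1,\dots,p_n$.
Let $F_k$ be the set of Hermitian $k \times k$ matrices with the prescribed
$p_1,\dots,p_k$, so that $F_1$ is a point and $F_n = L(\bu)$.
If $h^{(k+1)}$ has last column $(z,c) \in \bC^k \times \bR$, then
\[
 \frac{p_{k+1}(s)}{p_k(s)} = s - c - \sum_\nu \frac{|z_\nu|^2}{s-\nu},
\]
where $z_\nu$ is the component of $z$ in the $\nu$-eigenspace of $h^{(k)}$.
Prescribing $p_{k+1}$ thus amounts to prescribing $c$ and all $|z_\nu|$.
Hence $F_{k+1} \to F_k$ is a bundle whose fiber is a product of spheres,
one in the $\nu$-eigenspace for each pole $\nu$ of $p_{k+1}/p_k$.

Each pole is a simple eigenvalue of $h^{(k)}$.
For $k \le 2$ this follows from $u_1 > u_2$.
For $k = 3$, the ratio $p_4/p_3 = (s^2-\lambda^2)/(s-u_4)$ has a pole only
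at $u_4$, and only if $u_4 \ne \pm\lambda$.
So all the spheres are circles, and $\dim L(\bu)$ is the total number of poles.
There is at most one pole for each of the $N$ coordinates $u_i$, and any
equality in \eqref{eq:polytope} cancels one of them.
\end{proof}

\begin{proposition} \label{pr:fibers}
The Lagrangian boundary fibers are the fiber over the vertex $(0,0,0)$ for
$\Fl(3)$ and the fibers over $(t,t,t,t)$ with $|t| < \lambda$ for $\Gr(2,4)$.
In the notation \eqref{eq:a}, such a fiber $L_a$ consists of the matrices
\begin{equation} \label{eq:fibers}
 \begin{pmatrix}
  0 & \sqrt{a_1a_2}\, v \\ \sqrt{a_1a_2}\, v^* & a_1 - a_2
 \end{pmatrix}
 \quad \text{or} \quad
 \begin{pmatrix}
  t I_2 & \sqrt{a_1a_2}\, A \\ \sqrt{a_1a_2}\, A^* & -t I_2
 \end{pmatrix}
\end{equation}
with $v \in S^3 \subset \bC^2$ or $A \in \U(2)$ respectively.
It is displaceable if $a_1 \ne a_2$.
\end{proposition}

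\begin{proof}
By Lemma \ref{lm:small} we need only look at the face $\{u_1 = u_2\}$, where
a fiber is defined by $h^{(2)} = tI_2$, with $t = 0$ for $\Fl(3)$.
For $\Fl(3)$, the equation
$s(s^2 - cs - |z|^2) = s(s-a_1)(s+a_2)$ for the last column $(z,c)$ gives
\eqref{eq:fibers}.
For $\Gr(2,4)$, write
$h = \left(\begin{smallmatrix} tI_2 & B \\ B^* & C \end{smallmatrix}\right)$.
The conjugacy class is defined by $h^2 = \lambda^2 I_4$ and $\tr h = 0$, so that
\[
 BB^* = (\lambda^2 - t^2) I_2, \qquad B(C + tI_2) = 0.
\]
If $|t| = \lambda$, then $B = 0$, the spectrum forces $C = -tI_2$, and the
fiber is a point. If $|t| < \lambda$, then $h$ has the form
\eqref{eq:fibers}, and all matrices of this form lie in the class.

In both cases $L_a$ is an $N$-dimensional orbit of the upper-left subgroup
$\U(2) \subset \U(n)$.
For $\xi,\eta \in \mathfrak{u}(2)$, the Kostant-Kirillov form
$\omega([\xi,h],[\eta,h])$ is a constant multiple of
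$\tr(h^{(2)}[\xi,\eta]) = 0$, so $L_a$ is Lagrangian.
Finally, $h_{11}$ and $h_{nn}$ are constant on $L_a$, and are different if
$a_1 \ne a_2$. The permutation matrix exchanging the indices $1$ and $n$
then moves $L_a$ off itself, and it acts as a Hamiltonian diffeomorphism
since $\U(n)$ is connected.
\end{proof}

This proves parts 1 and 2 of Theorems \ref{th:main1} and \ref{th:main2}.
From now on we regard $X$ as one fixed complex manifold, by sending $h$ to
the flag obtained by adding its eigenspaces in decreasing order of eigenvalues.
We normalize the Fubini-Study form $\omega_{\FS}$ so that lines have area one,
and we set $L = L_{(1,1)} \subset X$.

\subsection{The case of $\Fl(3)$}

We write
\[
 X = \{ ([z],[w]) \in \bP^2 \times \bP^2 \mid z_1w_1 + z_2w_2 = z_3w_3 \},
\]
where $[z]$ is the line of the flag and $[w]$ stands for the plane that this
equation defines. With the standard normalization, $\omega$ is the restriction
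of $a_1\omega_{\FS} \oplus a_2\omega_{\FS}$, and $c_1(X)$ has bidegree $(2,2)$.

\begin{proposition} \label{pr:Fl}
There are a basis $\beta_1,\beta_2$ of $H_2(X,L;\bZ)$, biholomorphisms
$g_a$ of $X$ for $a \in \bR_{>0}^2$, and a holomorphic involution $\sigma$
of $X$ with the following properties.
\begin{enumerate}
\item $g_a(L) = L_a$, and $\omega_a = g_a^*\omega$ satisfies
$\omega_a(\beta_i) = a_i$.
\item $\sigma(L) = L$, $\sigma_*\beta_1 = \beta_2$, and the Maslov indices
are $\mu(\beta_1) = \mu(\beta_2) = 4$.
\item $\sigma$ acts trivially on $H^*(L)$ and preserves the spin structure of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r = \sqrt{a_1/a_2}$. The first matrix in \eqref{eq:fibers} has
eigenvectors $(v,r)$ and $(v,-1/r)$ for the eigenvalues $a_1$ and $-a_2$.
The plane of its flag is orthogonal to the latter, so
\[
 L_a = \{ ([v:r],[\overline{v}:1/r]) \mid v \in S^3 \}.
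\]
Let $g_a$ multiply $z_3$ by $r$ and $w_3$ by $1/r$, and let $\sigma$ exchange
$z$ and $w$. Since $L \cong S^3$, we have $H_2(X,L) = H_2(X)$, on which
$g_a$ acts trivially and $\mu = 2c_1(X)$. The lines $\beta_1$ and $\beta_2$
of bidegrees $(1,0)$ and $(0,1)$ therefore satisfy 1 and 2.
On $L$ the involution is $v \mapsto \overline{v}$, which has degree one, and
$S^3$ has only one spin structure.
\end{proof}

\subsection{The case of $\Gr(2,4)$}

Under the Pl\"ucker embedding we have
$\omega = 2\lambda\,\omega_{\FS} = (a_1+a_2)\,\omega_{\FS}$ and
$c_1(X) = 4[\omega_{\FS}]$.

\begin{proposition} \label{pr:Gr}
There are $\beta_1$, $\beta_2$, $g_a$, and $\sigma$ as in
Proposition \ref{pr:Fl}, with property 3 replaced by the following.
\begin{enumerate}
\item[3$'$.] The class $\partial\beta_1 = -\partial\beta_2$ generates
$H_1(L;\bZ)$. The involution $\sigma$ acts on $H^k(L)$ by $(-1)^k$ and
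exchanges the two spin structures of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r = \sqrt{a_1/a_2}$ again. The $\lambda$-eigenspace of the second
matrix $h$ in \eqref{eq:fibers} is the image of $h + \lambda I_4$, which is
the plane $\{(rAv,v) \mid v \in \bC^2\}$.
Hence $g_a = \diag(r,r,1,1)$ takes $L$ to $L_a$.
Let $\sigma$ exchange the two summands of $\bC^2 \oplus \bC^2$.
It acts on $L \cong \U(2)$ by $A \mapsto A^{-1}$.

Consider the line $\ell \colon \bP^1 \to X$ for which $\ell(z)$ is spanned
by $(z,0,1,0)$ and $(0,1,0,1)$.
The unit circle is mapped to the loop $A = \diag(z,1)$, which generates $H_1(L)$.
Let $\beta_1$ and $\beta_2$ be the classes of the halves $|z| \le 1$ and
$|z| \ge 1$. Their sum generates $H_2(X)$, so they form a basis by the exact
sequence $0 \to H_2(X) \to H_2(X,L) \to H_1(L) \to 0$.
Since $\sigma(\ell(z)) = \ell(1/z)$, they are exchanged by $\sigma$, and
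each has Maslov index $c_1(X) \cdot \ell = 4$.
The pull-back of $\omega_{\FS}$ by $g_a \circ \ell$ is
$\frac{\ii}{2\pi} \partial\overline{\partial} \log(1 + r^2|z|^2)$, which
gives the unit disk the area $r^2/(1+r^2) = a_1/(a_1+a_2)$.
Hence $\omega_a(\beta_i) = a_i$.

The cohomology of $\U(2)$ is the space of bi-invariant forms, and inversion
has differential $-1$ at the identity. So $\sigma$ acts on $H^k(L)$ by
$(-1)^k$; in particular it preserves the orientation.
For an orthonormal basis $(\xi_j)$ of $\mathfrak{u}(2)$, inversion carries the
left-invariant frame $(A\xi_j)$ to the right-invariant frame $(-\xi_j A)$.
The two frames differ by the map
\[
 \U(2) \longrightarrow \SO(4), \qquad A \longmapsto -\Ad_{A^{-1}}.
\]
Along the loop $\diag(z,1)$, the adjoint action fixes the diagonal matrices
and turns the plane of off-diagonal matrices once.
This is the non-trivial element of $\pi_1(\SO(4))$, so the two frames define
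different spin structures. There are no others, as
$H^1(L;\bZ/2) \cong \bZ/2$.
\end{proof}

\section{Floer cohomologies of the boundary fibers} \label{sc:floer}

We use the de Rham construction of the $A_\infty$-structure \cite{FOOO,Fuk}
for the complex structure $J$ of $X$, transferred to the harmonic forms of a
bi-invariant metric on the group $L$.
It has the form $\fm_k = \sum_\beta T^{\omega(\beta)} \fm_{k,\beta}$.
Here $\beta \in H_2(X,L;\bZ)$ runs over the \emph{effective} classes, that is,
the sums of classes of holomorphic disks and spheres.
We need the following standard properties.

\begin{enumerate}
\item[(A)] The operation $\fm_{k,\beta}$ has degree $2 - k - \mu(\beta)$.
As the harmonic forms are closed under the wedge product,
$\fm_{k,0} = 0$ for $k \ne 2$, and
$\fm_{2,0}(y,y') = (-1)^{\deg y\,(\deg y'+1)} y \wedge y'$.

\item[(B)] The divisor axiom \cite[Section 13]{Fuk} gives, for
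$b \in H^1(L;\Lambda_0)$,
\[
 \fm_1^b = \sum_\beta e^{\langle b,\partial\beta \rangle}
 T^{\omega(\beta)} \fm_{1,\beta}.
\]

\item[(C)] Suppose that $\mu(\beta) > 2$ and that $\beta$ is not a sum of two
non-zero effective classes. Then $\fm_{1,\beta}$ is, up to a universal sign,
the map $(\ev_0)_* \ev_1^*$ induced on $H^*(L;\bC)$ by the moduli space
$\cM_2(J,\beta)$ of stable disks with two boundary marked points.
It depends only on $(X,J)$, the oriented submanifold $L$, the spin structure,
and $\beta$, and is natural under isomorphisms of these data.
In particular it does not depend on the K\"ahler form for which $L$ is Lagrangian.

\item[(D)] Changing the spin structure by $\epsilon \in H^1(L;\bZ/2)$
multiplies $\fm_{1,\beta}$ by $(-1)^{\langle \epsilon,\partial\beta \rangle}$
(\cite[Theorem 6.4]{Cho}, \cite[Proposition 8.1.16]{FOOO}).

\item[(E)] If $\fm_0 = 0$ and $L$ is displaceable by a Hamiltonian
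diffeomorphism, then $\HF(L,L;\Lambda) = 0$ \cite[Theorem G]{FOOO}.
\end{enumerate}

Property (C) is the definition of $\fm_{1,\beta}$ together with its
independence of perturbations, which holds for the usual reason.
Since $\beta$ cannot split, the boundary of $\cM_2(J,\beta)$ is the locus
where the two marked points collide.
Its contribution to Stokes' formula factors through the push-forward of $1$
from $\cM_1(J,\beta)$. This form has degree $2 - \mu(\beta) < 0$ and so
vanishes, also in one-parameter families.
Hence $(\ev_0)_*\ev_1^*$ is a cochain map, and any two choices give
homotopic maps.

\subsection{The Floer differential}

Using $g_a$, we replace $(X,\omega,L_a)$ by the isomorphic K\"ahler manifold
and Lagrangian submanifold $(X,\omega_a,L)$. Now only the form $\omega_a$ depends
on $a$. Fix a spin structure $\fs$ on $L$, and for $\Gr(2,4)$ choose $\be_1$
with $\langle \be_1,\partial\beta_1 \rangle = 1$.

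\begin{lemma} \label{lm:two}
Every $b \in H^1(L;\Lambda_0)$ satisfies $\fm_k(b^{\otimes k}) = 0$ for all
$k \ge 0$. The operators $D_i = \fm_{1,\beta_i}$ do not depend on $a$, and
\[
 \fm_1^b = e^x T^{a_1} D_1 + e^{-x} T^{a_2} D_2.
\]
\end{lemma}

\begin{proof}
If $\beta = k_1\beta_1 + k_2\beta_2$ is effective, then its area
$k_1a_1 + k_2a_2$ is non-negative for every $a \in \bR_{>0}^2$.
So $k_1,k_2 \ge 0$, and $\mu(\beta) = 4(k_1+k_2)$.
By (A), the degree $2 - \mu(\beta)$ of $\fm_{k,\beta}(b^{\otimes k})$ is
either two or negative, and $H^2(L) = 0$. This proves the first assertion.
Next, $\fm_{1,0} = 0$, and $\fm_{1,\beta}$ lowers the degree by
$\mu(\beta) - 1$, which exceeds $\dim L$ if $k_1 + k_2 \ge 2$.
Only $\beta_1$ and $\beta_2$ remain in (B), and (C) applies to both.
\end{proof}

\begin{lemma} \label{lm:equal}
One has $D_1 = D_2$.
\end{lemma}

\begin{proof}
Indicate the spin structure by a superscript. Applying (C) to $\sigma$,
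which preserves the orientation of $L$, we get
\[
 D_1 \circ \sigma^* = \fm^{\fs}_{1,\beta_1} \circ \sigma^*
 = \sigma^* \circ \fm^{\sigma_*\fs}_{1,\beta_2}.
\]
For $\Fl(3)$ we have $\sigma^* = \mathrm{id}$ and $\sigma_*\fs = \fs$, so
this is the assertion.
For $\Gr(2,4)$, property 3$'$ and (D) show that the right-hand side is
$-\sigma^* \circ D_2$.
This equals $D_2 \circ \sigma^*$, since $\sigma^* = (-1)^{\deg}$ and $D_2$
has odd degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main3}]
The two lemmas give $\fm_1^b = WD$, where $D = D_1$ is independent of $a$
and $b$. Take $a = (1,2)$ and $b = 0$.
Then $L$ is displaceable by Proposition \ref{pr:fibers}, so (E) shows that
the differential $(T + T^2)D$ on $H^*(L;\Lambda)$ has no cohomology.
Hence $\Ker D = \Image D$.
It follows that $H^*(L;\bC)$ has a basis of the form
$y_1,\dots,y_\rho,Dy_1,\dots,Dy_\rho$.
For arbitrary $a$ and $b$, this basis splits the Floer complex into $\rho$
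copies of $\Lambda_0 \xrightarrow{\ W\ } \Lambda_0$.
\end{proof}

\subsection{Floer cohomologies of the $\SU(2)$- and $\U(2)$-fibers}

By Theorem \ref{th:main3}, the group $\HF((L,b),(L,b);\Lambda)$ is
$H^*(L;\Lambda)$ if $W = 0$ and is zero otherwise.

\begin{proof}[Proof of Theorem \ref{th:main1}]
Only part 3 remains, and it holds because
$W = T^{\lambda_1} + T^{\lambda_2} \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
Parts 3 and 4 are contained in Lemma \ref{lm:two}.
Since $e^x$ is a unit of $\Lambda_0$, the element
$W = e^x T^{\lambda+t} + e^{-x} T^{\lambda-t}$ vanishes exactly when $t = 0$
and $e^{2x} = -1$. The exponential is injective on $\Lambda_+$, so the last
equation means $x \in \pi\ii/2 + \pi\ii\,\bZ$. This proves parts 5 and 6.

For part 7, let $\delta = \delta_{b,-b}$ with $b = (\pi\ii/2)\,\be_1$.
Modulo $\Lambda_+$ only $\beta = 0$ contributes to \eqref{eq:delta}, and (A) gives
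\begin{equation} \label{eq:classical}
 \delta(y) \equiv \fm_{2,0}(b,y) - \fm_{2,0}(y,b)
 = (-1)^{\deg y + 1} \pi\ii\; \be_1 \wedge y.
\end{equation}
Let $\be_3$ generate $H^3(L;\bZ)$. The four elements
$\be_0$, $\be_3$, $\delta(\be_0)$, $\delta(\be_3)$ reduce to a basis of
$H^*(L;\bC)$, so they form a basis over the local ring $\Lambda_0$.
Since $\delta^2 = 0$, the complex is acyclic over $\Lambda_0$, and hence
over $\Lambda$.
\end{proof}

\begin{remark}
Because $b \notin H^1(L;\Lambda_+)$, the definition of the group in part 7
requires a convention. If $\pm b$ are read as flat line bundles, no convergence
question arises. The reduction modulo $\Lambda_+$ then computes the cohomology
of $S^1 \times S^3$ with holonomy $-1$, which is again zero.
We have followed \cite{NU} in summing \eqref{eq:delta} literally, and one can
see that this makes sense without knowing the disks.
Only $\beta = 0,\beta_1,\beta_2$ contribute, by degree.
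Disks on a homogeneous Lagrangian are regular \cite[Proposition 3.2.1]{EL},
so the operations in these classes need no perturbation.
They then commute with $\U(2) \times \U(2)$ and preserve the bi-invariant forms.
Integrating out the $p + q$ extra marked points produces the factor
$\theta_0^p\theta_1^q/(p!\,q!)$, where $\theta_j$ is the integral of $b_j$
over the corresponding boundary arc.
These integrals are bounded on the compact space $\cM_2(J,\beta_i)$, so the
series converges.
\end{remark}

\begin{remark}
Over $\Lambda_0$ our results differ in two places from Section 4 of the arXiv
version of \cite{NU}. First, the group for the pair in part 7 is given there as
$(\Lambda_0/T^\lambda\Lambda_0)^2$. That computation leaves out the term
\eqref{eq:classical}, which makes the group zero.
Second, if $t = 0$ and $x = \pm\pi\ii/2 + x_+$ with $0 \ne x_+ \in \Lambda_+$,
then $W$ generates the ideal $x_+T^\lambda\Lambda_0$, which is smaller than the
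ideal $T^\lambda\Lambda_0$ given there.
Neither point affects the statements over $\Lambda$.
\end{remark}

\end{document}
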